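\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Growth Series and Euler Characteristics of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every hyperbolic group $G$ has a finite generating set whose growth series $f$ satisfies $1/f(1)=\chi(G)$. When $\chi(G)\neq 0$, the same generating set gives the value $\chi(H)/\chi(G)$ for the coset growth series of every quasiconvex subgroup~$H$, and there is a similar formula for double cosets. The proof realizes multiplication by a generating set as a self-adjoint operator on a finite-dimensional space spanned by quasiconvex subsets of~$G$, and then perturbs a ball until the fixed space of this operator is a line.
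\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set~$S$, and let $|g|_S$ denote word length. The \newword{growth series} of $G$ is
\[
f(t)=\sum_{g\in G}t^{|g|_S}.
\]
If $G$ is hyperbolic then $f$ is a rational function~\cite{Cannon,Gromov}, so it has either a value or a pole at $t=1$. One may think of $f(1)$ as a regularized order of~$G$. Since a finite group has Euler characteristic $1/|G|$, it is natural to ask whether
\begin{equation}\label{eq:main}
\frac{1}{f(1)}=\chi(G),
\end{equation}
where the left side is $0$ if $f$ has a pole at~$1$. For example, the free group of rank two has growth series $(1+t)/(1-3t)$ and Euler characteristic~$-1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every hyperbolic group has a finite symmetric generating set for which~\eqref{eq:main} holds.
\end{theorem}

Here $\chi(G)$ is the rational Euler characteristic, which we recall in Section~\ref{sec:euler}. The group need not be virtually torsion-free.

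Formula~\eqref{eq:main} has a long history. Serre proved it for Coxeter groups with their standard generators~\cite{Serre}. It holds for closed surface groups with their standard generators by the computations of Cannon and Wagreich~\cite{CW}, and Floyd and Plotnick proved it for many geometric generating sets of Fuchsian groups~\cite{FP}; see also~\cite{Smythe}. However, the examples of Parry~\cite{Parry} and of Floyd and Plotnick show that the formula can fail, and that its validity depends on the generating set. This leaves the question of whether a suitable generating set always exists. As far as we know, this question was open for hyperbolic groups, even for fundamental groups of closed hyperbolic manifolds. There is also a Riemannian analogue: Dang and Rivi\`ere showed that on a closed, oriented, negatively curved surface, the Poincar\'e series of the geodesic arcs joining two distinct points has the value $1/\chi$ at zero~\cite{DR}.

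Our generating sets satisfy a more general identity. Given quasiconvex subgroups $H$ and $H'$ of~$G$, let $|HgH'|_S$ be the least length of an element of the double coset~$HgH'$, and define the \newword{double coset series}
\[
f_{H,H'}(t)=\sum_{HgH'}\chi\bigl(H\cap gH'g^{-1}\bigr)\,t^{|HgH'|_S}.
\]
Thus $f_{1,1}$ is the growth series of~$G$, and $f_{H,1}$ is the growth series of the Schreier graph of~$H$.

\begin{theorem}\label{thm:cosets}
Every hyperbolic group $G$ has a finite symmetric generating set such that, for all quasiconvex subgroups $H$ and~$H'$, the series $f_{H,H'}$ is rational and the following hold.
\begin{enumerate}
\item If $\chi(G)\neq0$, then $f_{H,H'}(1)=\chi(H)\,\chi(H')/\chi(G)$.
\item If $\chi(G)=0$ and $\chi(H)\,\chi(H')\neq0$, then $f_{H,H'}$ has a pole at~$1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case $H=H'=1$. The case $H'=1$ extends the formula $[G:H]=\chi(H)/\chi(G)$ to quasiconvex subgroups of infinite index. The proof also shows that no point other than $1$ is forced to be a pole.

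\begin{theorem}\label{thm:poles}
If $G$ is non-elementary and\/ $\Omega\subseteq\C\setminus\{1\}$ is finite, then the generating set in Theorem~\ref{thm:cosets} can be chosen so that no $f_{H,H'}$ has a pole in\/~$\Omega$.
\end{theorem}

The proof has two parts. In Section~\ref{sec:bodies} we pair two finite quasiconvex sets by counting the translates of one that meet the other. On sets that are \newword{round} this pairing has finite rank, because an intersection can be detected by the Euler characteristic of its Rips complex. This is modeled on the principal kinematic formula of integral geometry (see~\cite{KR}). The coordinates that appear are numbers of translates of finite configurations, whose growth in balls was studied in~\cite{EIZ}. A suitable generating set acts as a self-adjoint operator, and the whole group gives a fixed vector $e$ with $\pair ee=\chi(G)$. The conclusions of Theorem~\ref{thm:cosets} hold whenever the only fixed vectors are the multiples of~$e$.

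In Section~\ref{sec:perturb} we remove all other fixed vectors. If $G$ is non-elementary and has no nontrivial finite normal subgroup, this can be done by adding a bounded number of elements to any sufficiently large ball, in any word metric. Section~\ref{sec:example} describes the operator for a free group, and shows that a ball alone need not work.

\numberwithin{theorem}{section}
\section{Background}

\subsection{Hyperbolic Groups}

We refer to \cite[Chapters III.H and III.$\Gamma$]{BH} for standard facts. Throughout, $G$ is a hyperbolic group with a fixed left-invariant word metric~$d$. We write $|g|=d(1,g)$ and $B_R=\{g: |g|\le R\}$, so that $AB_R$ is the $R$-neighborhood of a set~$A$. All metric notions refer to~$d$, and all metric constants are nonnegative integers.

A geodesic $[x,y]$ is regarded as a set of vertices. Fix $\delta\geq1$ such that each side of a geodesic triangle lies within $\delta$ of the union of the other two. The same then holds for quadrilaterals with the constant~$2\delta$, and for hexagons with the constant~$3\delta$.

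A set $A\subseteq G$ is \newword{$\boldsymbol{k}$-quasiconvex} if every geodesic with endpoints in $A$ lies in~$AB_k$. Quasiconvex subgroups are hyperbolic, and their conjugates and finite intersections are quasiconvex. We set
\[
K=6\delta.
\]

\begin{lemma}\label{lem:closest}
Let $A$ and $A'$ be $K$-quasiconvex, with $d(A,A')>R\geq 2K+2\delta$. Suppose that $x_i\in A$ and $y_i\in A'$ satisfy $d(x_i,y_i)\le R+L$ for $i=1,2$. Then $d(x_1,x_2)$ and $d(y_1,y_2)$ are at most $2(L+K+4\delta)$.
\end{lemma}
\begin{proof}
Any $w\in[x_1,x_2]$ is within $2\delta$ of a point $p$ on another side of the quadrilateral $x_1,y_1,y_2,x_2$. This side is not $[y_1,y_2]$, since $d(A,A')>2K+2\delta$. Hence $p\in[x_i,y_i]$ for some~$i$, and
\[
R<d(A,y_i)\le K+2\delta+R+L-d(x_i,p).
\]
Thus $d(x_i,w)<L+K+4\delta$, which bounds $d(x_1,x_2)$ as required. The other bound is symmetric.
\end{proof}

Recall that $G$ is \newword{elementary} if it is virtually cyclic. A non-elementary hyperbolic group has a maximal finite normal subgroup. We will use the following consequence of \cite[Theorem~2.24]{DGO}, together with the facts, proved in the same memoir, that hyperbolically embedded subgroups of finitely generated groups are almost malnormal and undistorted.

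\begin{theorem}\label{thm:free}
If $G$ is non-elementary and has no nontrivial finite normal subgroup, then $G$ has a quasiconvex free subgroup $\Phi$ of rank two such that $\Phi\cap u\Phi u^{-1}=1$ for all $u\notin\Phi$.\qed
\end{theorem}

\subsection{Euler Characteristics}\label{sec:euler}

Suppose a group $J$ acts simplicially on a contractible complex, with finite stabilizers and finitely many orbits of simplices. Its \newword{Euler characteristic} is
\[
\chi(J)=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|J_\sigma|},
\]
where $\sigma$ runs over orbit representatives and $J_\sigma$ is the setwise stabilizer. This equals the $L^2$-Euler characteristic of~$J$, so it does not depend on the complex \cite[Theorem~6.80]{Luck}. It follows from the definition that passing to a subgroup of index $n$ multiplies $\chi$ by~$n$, while passing to an extension with kernel of order $n$ divides $\chi$ by~$n$.

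For $A\subseteq G$, the \newword{Rips complex} $P_r(A)$ has a simplex for each nonempty subset of $A$ of diameter at most~$r$. The next lemma is proved by Rips's argument, which we include to show that the constant is uniform.

\begin{lemma}\label{lem:rips}
If $A$ is nonempty and $D$-quasiconvex, and $r=2D+4\delta$, then $P_r(A)$ is contractible.
\end{lemma}
\begin{proof}
Fix $o\in A$, and let $x$ be a vertex farthest from $o$ in a given finite subcomplex. If $d(o,x)\le r/2$, the subcomplex lies in a simplex. Otherwise, let $y\in[x,o]$ have distance $r/2$ from~$x$, and choose $y'\in A$ within $D$ of~$y$. Then $d(o,y')<d(o,x)$.

Let $z$ be any vertex of the subcomplex with $d(x,z)\le r$. The point $y$ is within $\delta$ of a point $p$ on $[x,z]$ or $[o,z]$, and in either case $d(p,z)\le r/2+\delta$. Hence $d(y',z)\le r/2+2\delta+D=r$, so replacing $x$ by $y'$ is a homotopy. Finitely many such moves take the subcomplex into a simplex.
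\end{proof}

In particular, $\chi$ is defined for every hyperbolic group.

\section{The Space of Bodies}\label{sec:bodies}

In this section we reduce Theorem~\ref{thm:cosets} to a statement about the fixed vectors of a linear operator.

\subsection{Round Sets}

An intersection of $K$-quasiconvex sets need not be quasiconvex with a uniform constant, so we need a stronger condition on one of the sets.

\begin{definition}
Let $D\geq K$. A nonempty $K$-quasiconvex set $A$ is \newword{$\boldsymbol{D}$-round} if $wB_K\subseteq A$ whenever $w$ lies on a geodesic between points $x,y\in A$ and has distance at least $D$ from both.
\end{definition}

\begin{lemma}\label{lem:intersect}
If $A$ is $D$-round and $A'$ is $K$-quasiconvex, then $A\cap A'$ is $D$-quasiconvex.
\end{lemma}
\begin{proof}
Let $x,y\in A\cap A'$, and let $w\in[x,y]$ have distance at least $D$ from both. Some point of $A'$ lies in $wB_K$, and this point is also in~$A$.
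\end{proof}

\begin{definition}
Let $R\geq1$. A symmetric set $S\subseteq G$ is \newword{$\boldsymbol{(R,L)}$-admissible} if $B_R\subseteq S\subseteq B_{R+L}$ and each $s\in S$ is joined to $1$ by a geodesic contained in~$SB_{4\delta}$.
\end{definition}

Such a set generates $G$ and contains the identity. The ball $B_R$ itself is $(R,0)$-admissible.

\begin{lemma}\label{lem:product}
Let $A$ be nonempty and $k$-quasiconvex, and let $S$ be $(R,L)$-admissible.
\begin{enumerate}
\item The set $AS$ is quasiconvex with constant $\max(K,\,k+2\delta-R)$.
\item If $R\geq k+K+2\delta$, then $AS$ is $(L+K+4\delta)$-round.
\item If $R\geq k$, then $AB_R$ is $2\delta$-quasiconvex.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ lie on a geodesic from $xs$ to~$x's'$, where $x,x'\in A$ and $s,s'\in S$. Up to symmetry, $w$ is within $2\delta$ of a point $p$ on $[x,x']$ or on $[x,xs]$, where the latter is a translate of a geodesic provided by admissibility.

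If $p\in[x,x']$ then $d(w,A)\le k+2\delta$, and if $p\in[x,xs]$ then $d(w,AS)\le 6\delta=K$. This proves~(1). For~(2), in the first case $wB_K\subseteq AB_R$. In the second case, if $d(w,xs)\geq L+K+4\delta$ then $d(x,p)\le R-K-2\delta$, so $wB_K\subseteq xB_R$. For~(3), take $S=B_R$ and note that $p\in AB_R$ in both cases.
\end{proof}

\subsection{A Kinematic Formula}

\begin{definition}
A \newword{body} is a pair $\alpha=(H,A)$, where $A\subseteq G$ is nonempty and $K$-quasiconvex, and $H$ is a subgroup such that $HA=A$ and $H\backslash A$ is finite. The body is $D$-round if $A$ is $D$-round.
\end{definition}

For example, $(1,\{1\})$ and
\[
e=(G,G)
\]
are $D$-round bodies for every $D\geq K$. Given a nonempty finite set $X\subseteq G$, define
\[
h_X(\alpha)=\#\{Hg: gX\cap A\neq\emptyset\},\qquad
n_X(\alpha)=\#\{Hg: gX\subseteq A\}.
\]
These numbers are finite, and are unchanged by left translation of~$X$. We have $h_X(e)=1$, and inclusion--exclusion gives
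\begin{equation}\label{eq:inclexcl}
n_X=\sum_{\emptyset\neq Y\subseteq X}(-1)^{|Y|-1}h_Y.
\end{equation}

If $\alpha=(H,A)$ and $\alpha'=(H',A')$ are bodies, at least one of which is $D$-round, we define their \newword{pairing} by
\[
\pair{\alpha}{\alpha'}=\sum_{\substack{HzH'\\ A\cap zA'\neq\emptyset}}\chi\bigl(H\cap zH'z^{-1}\bigr).
\]

\begin{proposition}\label{prop:kinematic}
The pairing is well defined, and
\[
\pair{\alpha}{\alpha'}=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|G_\sigma|}\,n_\sigma(\alpha)\,n_\sigma(\alpha'),
\]
where $\sigma$ runs over representatives of the finitely many $G$-orbits of simplices of $P_r(G)$, with $r=2D+4\delta$.
\end{proposition}
\begin{proof}
The group $H\times H'$ acts on the disjoint union
\[
P=\coprod_{z\in G}P_r(A\cap zA')
\]
by $(h,h')\cdot(z,\theta)=(hzh'^{-1},h\theta)$. We count the orbits of simplices, weighting each by the reciprocal of the order of its stabilizer.

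Fix~$\sigma$. The map $(g,g')\mapsto(gg'^{-1},g\sigma)$ takes
\[
\{g: g\sigma\subseteq A\}\times\{g': g'\sigma\subseteq A'\}
\]
onto the set of simplices $(z,\theta)$ of $P$ for which $\theta$ is a translate of~$\sigma$. It is equivariant, and its fibers have size~$|G_\sigma|$. The action on its domain is free, with $n_\sigma(\alpha)\,n_\sigma(\alpha')$ orbits. Hence these simplices have finite stabilizers and fall into finitely many orbits, of total weight $n_\sigma(\alpha)\,n_\sigma(\alpha')/|G_\sigma|$.

On the other hand, each nonempty $P_r(A\cap zA')$ is contractible by Lemmas \ref{lem:rips} and~\ref{lem:intersect}, and its stabilizer is isomorphic to $H\cap zH'z^{-1}$. Thus the alternating sum of the weights of the orbits lying over $HzH'$ is $\chi(H\cap zH'z^{-1})$.
\end{proof}

Directly from the definition, we have
\begin{equation}\label{eq:pairings}
\pair{(H,A)}{e}=\chi(H)\qquad\text{and}\qquad \pair{\alpha}{(1,X)}=h_X(\alpha)
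\end{equation}
for every finite $D$-round set~$X$.

\subsection{Transfer Operators}

Fix $L\geq0$, and let $D=L+K+4\delta$. The pairing extends to a symmetric bilinear form on the space of formal complex linear combinations of $D$-round bodies. We extend $h_X$ and $n_X$ linearly as well. Let $V_D$ be the quotient of this space by the radical of the form. By Proposition~\ref{prop:kinematic}, the space $V_D$ is finite-dimensional, and $e\neq0$ in $V_D$ because $\pair{(1,\{1\})}{e}=1$.

Let $S$ be $(R,L)$-admissible, with $R\geq 2K+2\delta$. By Lemma~\ref{lem:product}(2), the rule
\[
M_S(H,A)=(H,AS)
\]
takes $D$-round bodies to $D$-round bodies. Since $S$ is symmetric, $AS$ meets $zA'$ if and only if $A$ meets $zA'S$, and so
\[
\pair{M_S\alpha}{\alpha'}=\pair{\alpha}{M_S\alpha'}.
\]
It follows that $M_S$ preserves the radical and induces a self-adjoint operator on~$V_D$, which we call the \newword{transfer operator} of~$S$. Note that $M_Se=e$.

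\begin{proposition}\label{prop:criterion}
For the generating set~$S$, every double coset series is rational, and its poles are reciprocals of eigenvalues of~$M_S$. If\/ $\ker(M_S-1)=\C e$, then statements (1) and (2) of Theorem~\ref{thm:cosets} hold.
\end{proposition}
\begin{proof}
Write $M=M_S$, and let $H$ and $H'$ be quasiconvex subgroups. Applying Lemma~\ref{lem:product}(1) repeatedly and then Lemma~\ref{lem:product}(2), we find a $j$ such that $\alpha=(H,HS^j)$ and $\alpha'=(H',H'S^j)$ are $D$-round bodies. Now $HS^{j+n}$ meets $zH'S^j$ if and only if $|HzH'|_S\le 2j+n$. Therefore $\pair{M^n\alpha}{\alpha'}$ is the sum of the coefficients of $f_{H,H'}$ up to degree $2j+n$, and
\begin{equation}\label{eq:series}
f_{H,H'}(t)=(1-t)\,p(t)+t^{2j}(1-t)\,\pair{(1-tM)^{-1}\alpha}{\alpha'}
\end{equation}
for some polynomial~$p$. This proves the first statement.

Suppose that $\ker(M-1)=\C e$. The generalized eigenspaces of $M$ are mutually orthogonal, so the form is nondegenerate on each, and those with eigenvalue other than $1$ contribute terms to~\eqref{eq:series} that vanish at $t=1$. The generalized eigenspace $W$ for the eigenvalue $1$ is a single Jordan block, say of size~$m$. Let $N$ be the restriction of $M-1$ to~$W$. On $W$ we have
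\[
(1-t)(1-tM)^{-1}=\sum_{i=0}^{m-1}\Bigl(\frac{t}{1-t}\Bigr)^{i}N^i.
\]
Since $N^{m-1}$ is self-adjoint with image $\C e$, there is a constant $c\neq0$ such that
\[
\pair{N^{m-1}v}{w}=c\,\pair ve\pair we\qquad(v,w\in W).
\]
For the components of $\alpha$ and $\alpha'$ in~$W$, the right side is $c\,\chi(H)\,\chi(H')$ by~\eqref{eq:pairings}.

If $m=1$, then taking $v=w=e$ and using nondegeneracy gives $\chi(G)=\pair ee\neq0$ and $c=1/\chi(G)$, which proves~(1). If $m\geq2$, then $e$ lies in both the kernel and the image of~$N$, so $\chi(G)=\pair ee=0$. In this case~\eqref{eq:series} has a pole of order $m-1$ at $1$ whenever $\chi(H)\,\chi(H')\neq0$, which proves~(2).
\end{proof}

\section{Perturbing a Ball}\label{sec:perturb}

Until Section~\ref{sec:finish}, we assume that $G$ is non-elementary and has no nontrivial finite normal subgroup. Our goal is the following theorem.

\begin{theorem}\label{thm:technical}
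There is a constant $L$ with the following property. Let $\Lambda$ be a finite set of nonzero complex numbers, and let $D=L+K+4\delta$. For every sufficiently large $R$ there is an $(R,L)$-admissible set $S$ such that every eigenvector of $M_S$ in $V_D$ with eigenvalue in $\Lambda$ is a multiple of~$e$. Moreover, the size of $S\setminus B_R$ is bounded independently of~$R$.
\end{theorem}

We will add sets of the form $Y^{-1}\gamma Y'$ to the ball, where $Y$ and $Y'$ come from a fixed finite list and $\gamma$ lies a bounded distance outside~$B_R$. We do not compute the effect of a single such addition on the transfer operator. Instead, we show that the effects are additive, and that an alternating sum of four of them is an explicit operator of rank at most one.

\subsection{Tubes and Connectors}

Let $\Phi$ be the free subgroup from Theorem~\ref{thm:free}, with basis $a,b$. By a \newword{tree path} we mean the vertex set of a geodesic in the Cayley tree of~$\Phi$. By stability of quasigeodesics, there is a $\mu\geq|b|$ such that every tree path has Hausdorff distance at most $\mu$ from each geodesic of $G$ with the same endpoints. In particular, tree paths are $\mu$-quasiconvex, and
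\begin{equation}\label{eq:additive}
|q|+d(q,\gamma)\le|\gamma|+2\mu
\end{equation}
whenever $q$ is on the tree path from $1$ to~$\gamma$. Let $\kappa=K+5\delta+\mu$.

\begin{definition}
Let $\eps=\pm1$ and $\rho\geq\kappa$, and put $\eta=2\rho+12\delta+3$. Choose $\ell$ so large that
\begin{enumerate}
\item[(a)] each element of $\Phi\cap B_{\rho+3\delta+1+\mu}$ is a reduced word of length at most~$\ell$, and
\item[(b)] $|a^\ell|\geq\rho+\eta+6\mu$.
\end{enumerate}
The set
\[
F=\{1,a^{\eps},\ldots,a^{\eps\ell}\}\,B_\kappa,
\]
together with these parameters, is a \newword{tube} with sign $\eps$ and range~$\rho$. An \newword{$\boldsymbol{R}$-connector} for $F$ is an element $\gamma\in\Phi$ whose reduced word has the form $a^{\eps\ell}\,w\,a^{-\eps\ell}$, and which satisfies
\[
R+\eta\le|\gamma|\le R+\eta+3\mu.
\]
\end{definition}

Tubes are $2\delta$-quasiconvex by Lemma~\ref{lem:product}(3). The inverse of an $R$-connector for $F$ is another one.

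\begin{lemma}\label{lem:connector}
Let $\gamma$ be an $R$-connector for a tube $F$ with range~$\rho$.
\begin{enumerate}
\item Every $x\in F\cup B_\rho$ satisfies $d(x,\gamma F)\le R$.
\item If $A$ and $A'$ are $K$-quasiconvex sets, each of which meets $B_\rho$ and is disjoint from~$F$, then $d(A,\gamma A')>R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $q=\gamma a^{\eps\ell}\in\gamma F$. By~\eqref{eq:additive} and~(b),
\[
|q|\le|\gamma|+2\mu-|a^\ell|\le R-\rho-\mu.
\]
The point $x$ is within $\rho$ of some $a^{\eps i}$ with $0\le i\le\ell$. This element lies on the tree path from $1$ to~$q$, so it is within $|q|+\mu$ of~$q$. Hence $d(x,q)\le R$.

For (2), let $p$ and $p'$ be the points of $[1,\gamma]$ at distance $\rho+3\delta+1$ from $1$ and from~$\gamma$, respectively. Then $p$ precedes~$p'$, and $d(p,p')>R+6\delta$. By~(a), the point $p$ is within $\mu$ of some $a^{\eps i}$ with $0\le i\le\ell$. Thus $pB_{K+5\delta}\subseteq F$, and so $d(p,A)>K+5\delta$.

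Choose $x\in A\cap B_\rho$. We claim that $d(q,A)>K+3\delta$ for every $q\in[p,\gamma]$. Suppose instead that $d(q,y)\le K+3\delta$ for some $y\in A$. In the quadrilateral $1,x,y,q$, the point $p$ is more than $2\delta$ from $[1,x]$, so it is within $2\delta$ of $[x,y]$ or $[y,q]$. Either case gives $d(p,A)\le K+5\delta$, which proves the claim.

Now let $y\in A$ and $y'\in\gamma A'$ be arbitrary, and choose $x'\in\gamma(A'\cap B_\rho)$. By the claim, $p$ and $p'$ are both more than $3\delta$ from $[1,x]\cup[x,y]$. The same argument applied to $\gamma^{-1}$ shows that both are more than $3\delta$ from $[y',x']\cup[x',\gamma]$. Considering the hexagon $1,x,y,y',x',\gamma$, we conclude that $p$ and $p'$ are within $3\delta$ of $[y,y']$. Therefore $d(y,y')\geq d(p,p')-6\delta>R$.
\end{proof}

We also need a supply of connectors that do not interfere with each other.

\begin{lemma}\label{lem:separated}
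Let $C\geq0$, and let $F_1,\ldots,F_n$ be tubes, not necessarily distinct. For every sufficiently large $R$ there are $R$-connectors $\gamma_k$ for $F_k$ such that the equation
\[
u\,\gamma_k^{s}\,u'=\gamma_{k'}^{s'}\qquad(u,u'\in B_C,\quad s,s'=\pm1)
\]
implies that $k=k'$, $s=s'$, and $u=u'=1$.
\end{lemma}
\begin{proof}
Let $C'$ bound the lengths of the reduced words in $\Phi\cap B_C$. Using the parameters $\eps,\ell,\eta$ of~$F_k$, let
\[
\gamma_k=a^{\eps\ell}\,b^{\,k(C'+1)}\,a\,b^{\,j}\,a^{-\eps\ell},
\]
where $j\geq1$ is minimal subject to $|\gamma_k|\geq R+\eta$. For large $R$ we have $j>C'+1$. Applying~\eqref{eq:additive} to the prefix ending in $b^j$ shows that increasing $j$ by one increases $|\gamma_k|$ by at most $|b|+2\mu\le3\mu$. Thus $\gamma_k$ is an $R$-connector.

For fixed $u\notin\Phi$ and~$u'$, there is at most one $\gamma\in\Phi$ with $u\gamma u'\in\Phi$. Indeed, if $\gamma$ and $\tilde\gamma$ both have this property then $u\gamma\tilde\gamma^{-1}u^{-1}\in\Phi$, so $\gamma=\tilde\gamma$. Hence for large $R$ the given equation forces $u\in\Phi$, and then $u'\in\Phi$. Comparing exponent sums of $b$ shows that $s=s'$, and after inverting we may assume that $s=s'=1$.

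The words $u$ and $u'$ each cancel at most $C'$ letters of~$\gamma_k$, so the subword $bab$ survives in the reduced word for $u\gamma_ku'$. This subword occurs just once in~$\gamma_{k'}$. Hence
\[
u\,a^{\eps\ell}\,b^{\,k(C'+1)}=a^{\eps'\ell'}\,b^{\,k'(C'+1)},
\]
where $\eps'$ and $\ell'$ belong to~$F_{k'}$. Comparing exponent sums of $b$ again gives $k=k'$, and therefore $u=u'=1$.
\end{proof}

\subsection{Probes}

\begin{definition}
A \newword{probe} on a tube $F$ with range $\rho$ is a $3\delta$-quasiconvex set $X$ such that $F\subseteq X\subseteq F\cup B_\rho$. Its \newword{functional} is
\[
\varphi_X=h_X-h_F.
\]
\end{definition}

Thus $\varphi_X(H,A)$ counts the cosets $Hg$ for which $g^{-1}A$ meets $X$ but not~$F$. We now choose a finite list of probes whose functionals detect enough vectors.

Let $\rho_0=\mu+2\delta+\kappa+K$, and let $\cZ$ be the collection of finite sets that contain $B_{\rho_0}$, are $2\delta$-quasiconvex, and are $(K+4\delta)$-round. By Proposition~\ref{prop:kinematic} and~\eqref{eq:pairings}, the functions $h_Z$ for $Z\in\cZ$ span a finite-dimensional space of functions on the set of \emph{all} bodies. Choose $Z_1,\ldots,Z_m\in\cZ$ so that the $h_{Z_i}$ span this space.

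Choose a tube $F_+$ with sign $+1$ whose range $\rho_+$ satisfies $Z_i\subseteq B_{\rho_+}$ for all~$i$. Then choose a tube $F_-$ with sign $-1$ whose range $\rho_-\geq\rho_+$ satisfies $F_+\subseteq B_{\rho_-}$. Our probes are
\[
X_i=F_+\cup Z_i\quad\text{on }F_+,
\]
and
\[
X_i'=F_-\cup Z_i,\qquad X_i''=F_-\cup Z_i\cup F_+\quad\text{on }F_-.
\]
Each is a union of $2\delta$-quasiconvex sets containing~$1$, and is therefore $3\delta$-quasiconvex. From now on the word ``probe'' refers to this list.

Choose $\tau$ so that $B_\tau$ contains all of the probes, let $\eta_\pm$ be the parameter $\eta$ of~$F_\pm$, and set
\[
L=\max(\eta_+,\eta_-)+3\mu+2\tau,\qquad D=L+K+4\delta,\qquad V=V_D.
\]
None of these choices depends on~$R$. We assume henceforth that
\[
R\geq\max(\rho_0,\;2D+K+6\delta),
\]
and we write $M_0$ for the transfer operator of $B_R$ on~$V$.

\begin{proposition}\label{prop:detect}
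Let $v$ be a linear combination of $D$-round bodies such that $\varphi_X(v)=0$ for every probe~$X$. Then $M_0v$ is a multiple of $e$ in~$V$.
\end{proposition}
\begin{proof}
Suppose a $K$-quasiconvex set $A$ contains points $x\in F_+$ and $y\in F_-$. These lie within $\kappa$ of $a^j$ and~$a^{-j'}$ for some $j,j'\geq0$. The identity is within $\mu$ of $[a^j,a^{-j'}]$, which lies within $2\delta+\kappa$ of $[x,y]$. Hence $A$ meets $B_{\rho_0}$, and so it meets every~$Z_i$. Checking one coset at a time, it follows that
\[
h_{X_i}+h_{X_i'}=h_{Z_i}+h_{X_i''}
\]
on all bodies, or equivalently
\[
h_{Z_i}-h_{F_+}=\varphi_{X_i}+\varphi_{X_i'}-\varphi_{X_i''}.
\]
Let $c=h_{F_+}(v)$ and $w=v-ce$. Then $h_{Z_i}(w)=0$ for each~$i$, and therefore $h_Z(w)=0$ for all $Z\in\cZ$.

Let $Y$ be a nonempty set of diameter at most $2D+4\delta$, translated so that $1\in Y$. By Lemma~\ref{lem:product} and our assumption on~$R$, we have $YB_R\in\cZ$. Regarding $M_0w$ as a formal combination of bodies, we obtain
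\[
h_Y(M_0w)=h_{YB_R}(w)=0.
\]
By~\eqref{eq:inclexcl} and Proposition~\ref{prop:kinematic}, this puts $M_0w$ in the radical. Thus $M_0v=ce$ in~$V$.
\end{proof}

\subsection{Adding Generators}

Consider finitely many $R$-connectors for $F_+$ and $F_-$ that satisfy the conclusion of Lemma~\ref{lem:separated} with $C=2D+2\tau$. A \newword{block} is a triple $\beta=(Y,\gamma,Y')$, where $\gamma$ is one of these connectors, say for the tube~$F$, and $Y,Y'\in\{F,X\}$ for some probe $X$ on~$F$. Its \newword{reverse} is $\bar\beta=(Y',\gamma^{-1},Y)$. If $\mathcal B$ is a set of blocks with distinct connectors, let
\[
S(\mathcal B)=B_R\;\cup\bigcup_{(Y,\gamma,Y')\in\mathcal B}\bigl(Y^{-1}\gamma Y'\,\cup\,Y'^{-1}\gamma^{-1}Y\bigr).
\]

\begin{lemma}
The set $S(\mathcal B)$ is $(R,L)$-admissible.
\end{lemma}
\begin{proof}
It is symmetric, and it lies in $B_{R+L}$ by the choice of~$L$. Let $(Y,\gamma,Y')$ be a block in $\mathcal B$ or the reverse of one, and let $s=y^{-1}\gamma y'$ with $y\in Y$ and $y'\in Y'$. By Lemma~\ref{lem:connector}(1), the set $y^{-1}\gamma Y'$ contains a point $s_0\in B_R$. The geodesic $[1,s]$ lies within $\delta$ of $[1,s_0]\cup[s_0,s]$. The first of these segments is in~$B_R$, and the second is within $3\delta$ of $y^{-1}\gamma Y'\subseteq S(\mathcal B)$.
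\end{proof}

Given a block or reversed block $\beta=(Y,\gamma,Y')$ and bodies $\alpha=(H,A)$ and $\alpha'=(H',A')$, let $c_\beta(\alpha,\alpha')$ be the number of pairs of cosets $(Hg,H'g')$ such that
\[
g^{-1}A\cap Y\neq\emptyset,\qquad g'^{-1}A'\cap Y'\neq\emptyset,\qquad d\bigl(g^{-1}A,\;\gamma g'^{-1}A'\bigr)>R.
\]

\begin{proposition}\label{prop:count}
For all $D$-round bodies $\alpha$ and~$\alpha'$,
\[
\pair{(M_{S(\mathcal B)}-M_0)\alpha}{\alpha'}=\sum_{\beta\in\mathcal B}\bigl(c_\beta(\alpha,\alpha')+c_{\bar\beta}(\alpha,\alpha')\bigr).
\]
\end{proposition}
\begin{proof}
Let $U$ be the set of $z\in G$ such that $d(A,zA')>R$ and $A\,S(\mathcal B)$ meets~$zA'$. The left side is the sum of $\chi(H\cap zH'z^{-1})$ over the double cosets contained in~$U$.

Suppose that $d(A,zA')>R$. A \newword{bridge} for $z$ is a pair $(\beta,g)$, where $\beta=(Y,\gamma,Y')$ is a block in $\mathcal B$ or the reverse of one, $A$ meets~$gY$, and $zA'$ meets~$g\gamma Y'$. Then $z\in U$ if and only if $z$ has a bridge. This bridge is unique. Indeed, if $(\beta_1,g_1)$ and $(\beta_2,g_2)$ are two bridges, with middle entries $\gamma_1$ and~$\gamma_2$, then Lemma~\ref{lem:closest} gives
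\[
d(g_1,g_2)\le C\qquad\text{and}\qquad d(g_1\gamma_1,g_2\gamma_2)\le C.
\]
Thus $\gamma_2=u\gamma_1u'$ with $u=g_2^{-1}g_1$ and $u,u'\in B_C$, and Lemma~\ref{lem:separated} shows that $\beta_1=\beta_2$ and $g_1=g_2$.

An element $(h,h')\in H\times H'$ takes the bridge $(\beta,g)$ for $z$ to the bridge $(\beta,hg)$ for $hzh'^{-1}$. By uniqueness, $H\times H'$ acts freely on~$U$, so the left side is just the number of orbits. Finally, the substitution $g'=z^{-1}g\gamma$ identifies the orbits whose bridges use $\beta$ with the pairs $(Hg,H'g')$ counted by~$c_\beta(\alpha,\alpha')$.
\end{proof}

For a single block~$\beta$, let $\Delta_\beta=M_{S(\{\beta\})}-M_0$. Proposition~\ref{prop:count} implies that
\begin{equation}\label{eq:sum}
M_{S(\mathcal B)}=M_0+\sum_{\beta\in\mathcal B}\Delta_\beta.
\end{equation}

\begin{proposition}\label{prop:rankone}
Let $X$ be a probe on~$F$, let $\gamma$ be one of the connectors for~$F$, and put
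\[
\Delta=\Delta_{(X,\gamma,X)}-\Delta_{(X,\gamma,F)}-\Delta_{(F,\gamma,X)}+\Delta_{(F,\gamma,F)}.
\]
Then $\varphi_X$ descends to a functional on~$V$, and $\pair{\Delta v}{w}=2\,\varphi_X(v)\,\varphi_X(w)$ for all $v,w\in V$.
\end{proposition}
\begin{proof}
Since $F\subseteq X$, the corresponding alternating sum of the $c_\beta(\alpha,\alpha')$ counts the pairs $(Hg,H'g')$ for which both $g^{-1}A$ and $g'^{-1}A'$ meet $X$ but not~$F$, and $d(g^{-1}A,\gamma g'^{-1}A')>R$. The distance condition is automatic by Lemma~\ref{lem:connector}(2), so this count is $\varphi_X(\alpha)\,\varphi_X(\alpha')$. The reversed blocks contribute the same amount. By Proposition~\ref{prop:count}, the formula therefore holds for formal combinations of $D$-round bodies. Taking $v=w$ in the radical shows that $\varphi_X$ vanishes there.
\end{proof}

\subsection{Removing the Eigenvectors}

\begin{lemma}\label{lem:generic}
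For each $\lambda\neq0$ there are complex numbers~$s_X$, one for each probe, such that the radical of the form
\[
q(v,w)=\pair{(M_0-\lambda)v}{w}+\sum_X s_X\,\varphi_X(v)\,\varphi_X(w)
\]
on $V$ is contained in $\C e$ if $\lambda=1$, and is zero otherwise.
\end{lemma}
\begin{proof}
Choose the $s_X$ so that the symmetric form $q$ has maximal rank. Let $v\neq0$ lie in its radical, and let $W$ be a complement to the radical. For any probe~$X$, the determinant of $q+s\,\varphi_X\otimes\varphi_X$ on $W\oplus\C v$ is
\[
s\,\varphi_X(v)^2\det(q|_W)+O(s^2).
\]
By maximality this vanishes identically, so $\varphi_X(v)=0$. As this holds for every probe, we have $M_0v=\lambda v$, and Proposition~\ref{prop:detect} shows that $v\in\C e$. Since $M_0e=e$, it follows that $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Fix finitely many bodies that span~$V$. For any two of them, the number $c_\beta(\alpha,\alpha')$ is an integer between $0$ and $h_{B_\tau}(\alpha)\,h_{B_\tau}(\alpha')$. Hence all of the operators $\Delta_\beta$ lie in a finite set that depends neither on $R$ nor on the connectors. Let $Q$ be the size of this set, and let $N=|\Lambda|\dim V$. We may assume that $\Lambda$ is nonempty.

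For large~$R$, Lemma~\ref{lem:separated} provides a single family of connectors in which $4NQ^4$ connectors are assigned to each probe. If $X$ is a probe on~$F$, then by the pigeonhole principle $4N$ of its connectors $\gamma$ give the same quadruple
\[
\bigl(\Delta_{(X,\gamma,X)},\;\Delta_{(X,\gamma,F)},\;\Delta_{(F,\gamma,X)},\;\Delta_{(F,\gamma,F)}\bigr).
\]
List the entries of these quadruples, over all probes, as $\Delta_1,\ldots,\Delta_n$, and reserve $N$ of the corresponding connectors for each entry. For $k\in\C^n$ let
\[
M(k)=M_0+k_1\Delta_1+\cdots+k_n\Delta_n.
\]
Every $M(k)$ fixes~$e$. By~\eqref{eq:sum}, if $k\in\{0,1,\ldots,N\}^n$ then $M(k)$ is the transfer operator of an admissible set $S(\mathcal B)$ with $|\mathcal B|\le nN$.

Let $\lambda\in\Lambda$. By Proposition~\ref{prop:rankone} and Lemma~\ref{lem:generic}, there is a $k\in\C^n$ for which $M(k)-\lambda$ has rank $\dim V-1$ if $\lambda=1$, and rank $\dim V$ otherwise. Choose a minor of this size that is nonzero as a polynomial in~$k$. The product of these minors over $\lambda\in\Lambda$ is a nonzero polynomial of degree at most~$N$, so it is nonzero at some point of $\{0,1,\ldots,N\}^n$. The corresponding set $S(\mathcal B)$ has the required eigenvectors, and it has at most $2nN|B_\tau|^2$ elements outside~$B_R$.
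\end{proof}

\subsection{Proof of the Main Theorems}\label{sec:finish}

\begin{proof}[Proof of Theorems \ref{thm:cosets} and~\ref{thm:poles}]
If $G$ is non-elementary and has no nontrivial finite normal subgroup, apply Theorem~\ref{thm:technical} with
\[
\Lambda=\{1\}\cup\{1/\omega:\omega\in\Omega,\ \omega\neq0\}.
\]
Both theorems then follow from Proposition~\ref{prop:criterion}.

Next let $G$ be non-elementary with maximal finite normal subgroup~$E$, and use bars for images in $\bar G=G/E$. Let $\bar S$ be the generating set just constructed for~$\bar G$, and let $S$ be its preimage. Then $S^n$ is the preimage of $\bar S^n$ for all $n\geq1$. Given quasiconvex subgroups $H,H'$ and an element $z\in G$, the group
\[
J=\{(h,h')\in H\times H': hzh'^{-1}\in zE\}
\]
acts on~$zE$. Its orbits correspond to the double cosets $HxH'$ that lie over $\bar H\bar z\bar H'$, and the stabilizers are isomorphic to the groups $H\cap xH'x^{-1}$. Also, $J$ maps onto $\bar H\cap\bar z\bar H'\bar z^{-1}$ with kernel $(H\cap E)\times(H'\cap E)$. Summing over these double cosets, we get
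\[
\sum_{HxH'}\chi\bigl(H\cap xH'x^{-1}\bigr)=|E|\,\chi(J)=c\,\chi\bigl(\bar H\cap\bar z\bar H'\bar z^{-1}\bigr),
\]
where $c=|E|/\bigl(|H\cap E|\,|H'\cap E|\bigr)$. Hence $f_{H,H'}-c\,f_{\bar H,\bar H'}$ is a constant multiple of $1-t$. Since $\chi(\bar G)=|E|\,\chi(G)$ and $\chi(\bar H)=|H\cap E|\,\chi(H)$, and similarly for~$H'$, both theorems for $G$ follow from those for~$\bar G$.

Finally, suppose $G$ is elementary, and let $S=B_R$ with $R\geq2K+2\delta$. All double coset series are rational by Proposition~\ref{prop:criterion}. If $G$ is finite, then counting the elements of each double coset gives $f_{H,H'}(1)=|G|/(|H|\,|H'|)$, as required. If $G$ is infinite, then $G$ and all of its infinite subgroups have Euler characteristic zero, so we may assume that $H$ and $H'$ are finite. The coefficients of $f_{H,H'}$ are then nonnegative, and their partial sums tend to infinity and grow at most linearly. Thus $f_{H,H'}$ has a pole at~$1$.
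\end{proof}

\section{An Example}\label{sec:example}

Let $G$ be the free group on $a$ and~$b$, with $S=\{1,a^{\pm1},b^{\pm1}\}$. A nonempty intersection of subtrees of the Cayley tree is a subtree, so in this case we can simplify Section~\ref{sec:bodies} by using subtrees as bodies and the Cayley tree in place of the Rips complex. A body $(H,A)$ is then recorded by the vector $x=(x_0,x_a,x_b)$ that lists the numbers of vertices, $a$-edges and $b$-edges of the graph $H\backslash A$. The kinematic formula and the transfer operator are
\[
\pair xy=x_0y_0-x_ay_a-x_by_b,\qquad
M_S=\begin{pmatrix}5&-2&-2\\2&-1&0\\2&0&-1\end{pmatrix}.
\]
The eigenvectors are $e=(1,1,1)$, $(2,1,1)$ and $w=(0,1,-1)$, with eigenvalues $1$, $3$ and~$-1$. Note that $\pair ee=-1=\chi(G)$. The fixed space is~$\C e$, so $S$ satisfies the conclusion of Theorem~\ref{thm:cosets}.

For instance, let $H=H'=\langle a\rangle$, which corresponds to $x=(1,1,0)$. The trivial double coset has weight $\chi(H)=0$. The others have weight~$1$, and correspond to the reduced words that begin and end with~$b^{\pm1}$. There are $3^{n-1}+(-1)^{n-1}$ such words of length~$n$, so
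\[
f_{H,H}(t)=\frac{t}{1-3t}+\frac{t}{1+t},
\]
which vanishes at $t=1$ as predicted.

Now replace $S$ by the ball $S^R$ with $R$ even. The transfer operator becomes $M_S^R$, which also fixes~$w$, and the value of the series changes to
\[
f_{H,H}(1)=\frac{\pair xe^2}{\pair ee}+\frac{\pair xw^2}{\pair ww}=-\frac12.
\]
Thus the conclusion of Theorem~\ref{thm:cosets} can fail for arbitrarily large balls, even in a free group.

\end{document}
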